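\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\WJ}{\mathcal{WJ}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}

\title[The joint translation spectrum by counting]{The joint translation spectrum and Manhattan manifolds by counting}
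\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell, Reyes and Sert attached a convex set, the joint translation spectrum, to a tuple of metric potentials on a hyperbolic group. For independent potentials they showed that its interior is parametrized by the gradient of a strictly convex $C^1$ function, whose graph is the Manhattan manifold. We give a short proof of this theorem, including the construction of the spectrum, that uses no ergodic theory, boundary measures or symbolic coding. Differentiability comes from packing disjoint sets into a sphere of the Cayley graph, and strict convexity from the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

The joint spectral radius of Rota and Strang \cite{RS} is the largest rate at which products from a compact set of matrices can grow. Keeping track of all singular values at once leads to Benoist's limit cone \cite{Benoist} and to the joint spectrum of Breuillard and Sert \cite{BS}. In \cite{CRS}, Cantrell, Reyes and Sert carried both objects over to hyperbolic groups. Their main theorem describes the resulting \emph{joint translation spectrum} through a version in several variables of Burger's Manhattan curve \cite{Burger}.

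The purpose of this note is to prove that theorem (Theorem \ref{thm.main} below), and the two theorems that construct the spectrum, by elementary means and under the original hypotheses.

\subsection{Hyperbolic metric potentials}
Fix a non-elementary hyperbolic group $\G$, with identity $o$, and a finite symmetric generating set. We write $|x|$ for the word length and $d(x,y)=|x^{-1}y|$.

\begin{definition}
A \emph{potential} is a function $f:\G\to\R$ for which there is $\lambda>0$ with
\begin{equation}\label{eq.potential}
|f(xy)-f(x)-f(y)|\le\lambda\,(|x|+|y|-|xy|+1)\quad\text{for all }x,y\in\G.
\end{equation}
It is \emph{proper} if $\{f<T\}$ is finite for every $T$. Finitely many potentials are \emph{independent} if no non-trivial linear combination of them is bounded.
\end{definition}

If $\psi$ belongs to the space $\mathcal H_\G$ of hyperbolic metric potentials of \cite{CRS}, then $x\mapsto\psi(o,x)$ is a potential: \eqref{eq.potential} is the defining inequality of $\mathcal H_\G$, taken for the metric $d$ and the Gromov product of $o$ and $xy$ based at $x$. Elements of $\mathcal H_\G^{++}$ give proper potentials. The statements below therefore contain the corresponding ones in \cite{CRS}. Examples of potentials are quasimorphisms, and the distance from $o$ in any left-invariant hyperbolic pseudo-metric quasi-isometric to $d$.

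\subsection{Translation cone and joint translation spectrum}
A potential $f$ has a \emph{stable translation length} $\ell_f(x)=\lim_m f(x^m)/m$ (Lemma \ref{lem.closing}). Throughout, $\psi_1,\dots,\psi_n$ are potentials, $\psi$ is a proper potential, and
\[
\D=(\psi_1,\dots,\psi_n),\quad \bL=(\ell_{\psi_1},\dots,\ell_{\psi_n}),\quad \D_\psi=\D/\psi,\quad \bL_\psi=\bL/\ell_\psi .
\]
The last two maps are defined where the denominators are positive. The \emph{translation cone} $\TC(\D)$ is the closure of $\{t\bL(x):t\ge0,\ x\in\G\}$. The \emph{asymptotic cone} of $\D(\G)$ consists of the limits of sequences $t_k\D(x_k)$ with $t_k\to0^+$.

\begin{theorem}[{\cite[Theorem 1.3]{CRS}}]\label{thm.cone}
The cone $\TC(\D)$ is convex and equals the asymptotic cone of $\D(\G)$. Its interior is non-empty exactly when $\psi_1,\dots,\psi_n$ are independent.
\end{theorem}

For $T>R>0$ put $S_R(T)=\{x:|\psi(x)-T|\le R\}$ and $S^{\ell}_R(T)=\{x:|\ell_\psi(x)-T|<R\}$.

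\begin{theorem}[{\cite[Theorem 1.4]{CRS}}]\label{thm.spectrum}
There is a compact convex set $\J=\J_\psi(\D)\subset\R^n$ which, for every sufficiently large $R$, is the Hausdorff limit of both $\D_\psi(S_R(T))$ and $\bL_\psi(S_R^\ell(T))$ as $T\to\infty$. Its interior is non-empty exactly when $\psi_1,\dots,\psi_n,\psi$ are independent.
\end{theorem}

The set $\J$ is the \emph{joint translation spectrum}.

\subsection{Manhattan manifolds}
For $\bv\in\R^n$ let $\theta(\bv)$ be the abscissa of convergence in $s$ of
\begin{equation}\label{eq.series}
\sum_{x\in\G}e^{-\ip{\bv}{\D(x)}-s\psi(x)}.
\end{equation}
The graph of $\theta$ is called the \emph{Manhattan manifold}. We can now state the main theorem.

\begin{theorem}[{\cite[Theorems 1.11 and 1.12]{CRS}}]\label{thm.main}
The function $\theta:\R^n\to\R$ is convex and $C^1$, so its graph is a $C^1$ hypersurface. If $\psi_1,\dots,\psi_n,\psi$ are independent, then $\theta$ is strictly convex and $-\nabla\theta$ is a homeomorphism from $\R^n$ onto $\Int(\J)$.
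\end{theorem}

The regularity of $\theta$ is obtained in \cite{CRS} by the method of Cantrell and Tanaka \cite{CT}, using quasi-conformal measures, Mineyev's flow, the ergodicity of Bowen--Margulis currents and a product set growth theorem. The image of $\nabla\theta$ is then found with a large deviation principle and the extension of translation lengths to geodesic currents. Reyes--Wang \cite{RW} and Kim--Oh--Zimmer \cite{KOZ} have since developed the flow method for relatively Anosov groups. Cantrell, Carrasco, Corso and Rodr\'iguez Hertz \cite{CCCR} found a second route to the regularity and rigidity of Manhattan curves, through a symbolic coding and Gibbs states of quasimorphisms on subshifts. In the symbolic setting, differentiability of such pressure functions goes back to Heurteaux \cite{Heurteaux} and Feng--Lau \cite{FL}.

We work instead with the weights $e^{-f(x)}$ on spheres of the Cayley graph. At the critical exponent each sphere has total weight comparable to $1$. A corner of $\theta$ would produce arbitrarily many disjoint subsets of one sphere, each of definite weight (Proposition \ref{prop.diff}). A segment in the graph of $\theta$ is excluded by applying the Cauchy--Schwarz inequality to the number of occurrences of a given word (Proposition \ref{prop.strict}). Finally, $\theta$ is within bounded distance of the support function of $-\J$, and this determines the image of its gradient.

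The proofs of these two propositions are the main contribution of this note; the tools that prepare them are known. Correcting products by elements of a finite set is an idea of Abels, Margulis and Soifer \cite{AMS}. It underlies the convexity proofs in \cite{BS,CRS}, which our proof of Theorem \ref{thm.cone} follows, and the rigidity results of Wan, Xu and Yang \cite{WXY}. The form we need (Lemma \ref{lem.extension}), and its use to make sums over spheres supermultiplicative, can be found in the work of Gou\"ezel \cite[\S2]{Gouezel}. We include the proofs.

\subsection{Random walk spectrum}
The same tools give a short proof of the application to random walks in \cite{CRS}. Consider random walks $(Z_k)$ on $\G$ whose step distribution is symmetric and has finite generating support. Let $\WJ$ be the set of almost sure limits of $\D_\psi(Z_k)$ for such walks.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{CRS}}]\label{thm.walk}
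Suppose that $\psi_1,\dots,\psi_n,\psi$ are invariant under $x\mapsto x^{-1}$. Then $\overline{\WJ}=\J$. If they are also independent, then $\WJ\subset\Int(\J)$.
\end{theorem}

The original argument relies on the density of Green metrics \cite{CMGR}, which we do not need. The remaining results of \cite{CRS}, such as those on the dynamical spectrum and on metric structures, are not revisited here.

\subsection*{Organization of the paper}
Section \ref{sec.prelim} draws three consequences from the four-point inequality, and Section \ref{sec.potentials} applies them to potentials. Theorems \ref{thm.cone} and \ref{thm.spectrum} are proved in Section \ref{sec.spectrum}, and Theorem \ref{thm.main} in Section \ref{sec.manhattan}. Section \ref{sec.walk}, on which nothing else depends, treats random walks.

\section{Preliminaries}\label{sec.prelim}

\subsection{Hyperbolic groups}
Let $(x|y)=\frac12(|x|+|y|-d(x,y))$ and $\ell(x)=\lim_m|x^m|/m$. Hyperbolicity provides $\delta\ge0$ such that any two pairs $(p,q)$ and $(u,v)$ of points of $\G$ satisfy
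\begin{equation}\label{eq.four}
d(p,q)+d(u,v)\le\max\{d(p,u)+d(q,v),\ d(p,v)+d(q,u)\}+2\delta .
\end{equation}
Equivalently, $(x|y)\ge\min\{(x|z),(z|y)\}-\delta$ for all $x,y,z$.

We use the following textbook facts \cite[Chapter 8]{GH}. The group $\G$ has elements of infinite order. Each such element has $\ell>0$ and, for every $N$, has conjugates $g_1,\dots,g_N$ whose $2N$ fixed points at infinity are distinct. This means that the Gromov products between different members of $F_m=\{g_1^{\pm m},\dots,g_N^{\pm m}\}$ are bounded independently of $m\ge1$. By hyperbolicity there is then a constant $\rho$, independent of $m$, such that
\begin{equation}\label{eq.schottky}
\text{for each $z\in\G$, at most one $a\in F_m$ satisfies $(z|a)>\rho$.}
\end{equation}

\begin{lemma}\label{lem.extension}
There is $r>0$ such that for all $x,y\in\G$ some $a\in\G$ with $|a|\le r$ satisfies $|xay|\ge|x|+|y|$.
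\end{lemma}

\begin{proof}
Take $N=2$, fix $m$ such that all elements of $F_m$ are longer than $4\rho+2\delta$, and let $r$ be their maximal length. By \eqref{eq.schottky}, one of the four elements $a\in F_m$ has $(x^{-1}|a)\le\rho$ and $(y|a^{-1})\le\rho$. Hence
\[
|xa|+|ay|\ge|x|+|y|+2|a|-4\rho>|x|+|y|+|a|+2\delta .
\]
By \eqref{eq.four} for the pairs $(o,xa)$ and $(x,xay)$, the left side is at most $\max\{|x|+|y|,\ |xay|+|a|\}+2\delta$. The claim follows.
\end{proof}

The next inequality is classical; see \cite[Chapter 9]{CDP}.

\begin{lemma}\label{lem.square}
Every $x\in\G$ satisfies $\ell(x)\ge|x^2|-|x|-2\delta$.
\end{lemma}

\begin{proof}
Call the right side $\kappa$ and assume $\kappa>0$. For $m\ge1$, \eqref{eq.four} for the pairs $(o,x^2)$ and $(x,x^{m+1})$ gives $|x^m|+\kappa\le\max\{|x^{m-1}|,|x^{m+1}|\}$. Since $|x^0|\le|x|$, induction yields $|x^{m+1}|\ge|x^m|+\kappa$.
\end{proof}

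Choose once and for all a geodesic word for each $z\in\G$, and let $z[k]$ be the element represented by its first $k$ letters.

\begin{lemma}\label{lem.prefix}
If $|u|=k\le|z|$ and $d(u,z)\le|z|-k+c$ with $c\ge0$, then $d(u,z[k])\le c+2\delta$.
\end{lemma}

\begin{proof}
For the pairs $(u,z[k])$ and $(o,z)$, \eqref{eq.four} gives $d(u,z[k])+|z|\le|z|+c+2\delta$.
\end{proof}

\subsection{Concatenation}
Let $\G_m=\{x:|x|=m\}$. For each $x\in\G_k$ and $y\in\G_l$ choose $a$ as in Lemma \ref{lem.extension}, and define $x*y=(xay)[k+l]$. As $|xay|\le k+l+r$, we have
\begin{equation}\label{eq.star}
x*y=xayb\in\G_{k+l}\quad\text{with }|a|,|b|\le r .
\end{equation}
If $z=x*y$, then $d(x,z[k])\le2r+2\delta$ by Lemma \ref{lem.prefix}, and $y$ is determined by $z,x,a,b$. So the maps $*:\G_k\times\G_l\to\G_{k+l}$ have \emph{fibres of bounded size}, uniformly in $k$ and $l$.

\section{Hyperbolic metric potentials}\label{sec.potentials}

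Potentials form a vector space containing $|\cdot|$. Iterating \eqref{eq.potential} gives
\begin{equation}\label{eq.telescope}
\Big|f(x_1\cdots x_k)-\sum_{i=1}^k f(x_i)\Big|\le\lambda\Big(\sum_{i=1}^k|x_i|-|x_1\cdots x_k|+k-1\Big).
\end{equation}
Applied to a geodesic word, this shows that $f(x)=O(|x|+1)$. Applied to $axb$ and to \eqref{eq.star}, it then shows that
\begin{align}
f(axb)&=f(x)+O(|a|+|b|+1),\label{eq.lipschitz}\\
f(x*y)&=f(x)+f(y)+O(1).\label{eq.additive}
\end{align}
The constants depend on $f$. They are uniform when $f$ ranges over a bounded subset of a finite-dimensional space of potentials.

\begin{lemma}\label{lem.closing}
The limit $\ell_f(x)$ exists for every potential $f$ and every $x\in\G$. Moreover, there is a map $x\mapsto\bar x$ from $\G$ to itself such that every potential $f$ satisfies
\[
\ell_f(\bar x)=f(x)+O(1).
\]
In particular, $f$ is bounded below if $\ell_f\ge0$, and $f$ is bounded if and only if $\ell_f=0$.
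\end{lemma}

\begin{proof}
The functions $|\cdot|$ and $f+\lambda|\cdot|+\lambda$ are subadditive and $O(|x|+1)$, so $\ell_f(x)$ exists and is finite by Fekete's lemma. Applying \eqref{eq.telescope} to $y^k$, dividing by $k$ and letting $k\to\infty$, we get
\[
|\ell_f(y)-f(y)|\le\lambda(|y|-\ell(y)+1).
\]
By Lemma \ref{lem.extension} there is $a$ with $|a|\le r$ and $|xax|\ge2|x|$. Put $\bar x=xa$. Lemma \ref{lem.square} gives $|\bar x|-\ell(\bar x)\le2|\bar x|-|\bar x^2|+2\delta\le3r+2\delta$. Therefore $\ell_f(\bar x)=f(\bar x)+O(1)=f(x)+O(1)$.
\end{proof}

Since $\psi$ is proper, there is $m\ge1$ with $\psi\ge\lambda+1$ on $\G_m$, where $\lambda$ is the constant of $\psi$. Cut a geodesic word into blocks of length $m$ and a shorter remainder. Then \eqref{eq.telescope} gives, with $c=1/m$,
\begin{equation}\label{eq.proper}
\psi(x)\ge c|x|-O(1).
\end{equation}
Hence $\ell_\psi\ge c\ell$. It follows that $\|\bL\|=O(\ell_\psi)$, and that $\ell_\psi(x)>0$ exactly when $x$ has infinite order.

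\section{Construction of the joint translation spectrum}\label{sec.spectrum}

\begin{proof}[Proof of Theorem \ref{thm.cone}]
The asymptotic cone is a closed cone containing each $\bL(x)=\lim\D(x^m)/m$, so it contains $\TC(\D)$. The opposite inclusion holds because $\D(x)=\bL(\bar x)+O(1)$. For $s,t\ge0$, \eqref{eq.additive} shows that
\[
s\bL(x)+t\bL(y)=\lim_{m\to\infty}\tfrac1m\,\D\big(x^{\lfloor sm\rfloor}*y^{\lfloor tm\rfloor}\big)
\]
lies in the cone, which is therefore convex. A convex cone has empty interior exactly when it lies in a linear hyperplane. This means that $\ip{\bv}{\bL}=0$ for some $\bv\ne\bz$, or equivalently, by Lemma \ref{lem.closing}, that $\ip{\bv}{\D}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spectrum}]
Define
\[
\J=\overline{\{\bL_\psi(x):\ell_\psi(x)>0\}}.
\]
This set is non-empty and compact. It equals the slice $\{\bp:(\bp,1)\in\TC(\psi_1,\dots,\psi_n,\psi)\}$, so it is convex. It lies in an affine hyperplane exactly when $\ip{\bv}{\bL}+s\ell_\psi=0$ for some $(\bv,s)\neq(\bz,0)$. Lemma \ref{lem.closing} thus gives the assertion about its interior.

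By definition $\bL_\psi(S^\ell_R(T))\subset\J$. By Lemma \ref{lem.closing} and the boundedness of $\bL_\psi$,
\begin{equation}\label{eq.near}
\D_\psi(x)=\bL_\psi(\bar x)+O(1/\psi(x))\quad\text{as }\psi(x)\to\infty,
\end{equation}
so $\D_\psi(S_R(T))$ lies in the $O(1/T)$-neighbourhood of $\J$. As $\J$ is compact, it only remains to show that each fixed vector $\bL_\psi(x)$ is at distance $o(1)$ from both sets as $T\to\infty$.

Read the infinite word $xxx\cdots$ one generator at a time. The values of $\psi$ on its prefixes tend to infinity. By \eqref{eq.lipschitz} they change at each step by at most a constant $R_0$ independent of $x$. For every large $T$ there is therefore a prefix $z_T=x^ku$, with $|u|\le|x|$, such that $|\psi(z_T)-T|\le R_0$. As $T\to\infty$ we have $k\to\infty$, so $\D_\psi(z_T)\to\bL_\psi(x)$, and then $\bL_\psi(\bar z_T)\to\bL_\psi(x)$ by \eqref{eq.near}. Finally, $z_T\in S_R(T)$ and $\bar z_T\in S^\ell_R(T)$ whenever $R>R_0+\sup_z|\ell_\psi(\bar z)-\psi(z)|$.
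\end{proof}

\section{Manhattan manifolds}\label{sec.manhattan}

\subsection{Sums over spheres}
We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities up to positive factors that depend only on $(\G,d)$ and the potentials involved. For a potential $f$, the \emph{weight} of a finite set $A\subset\G$ is
\[
W_f(A)=\sum_{x\in A}e^{-f(x)}.
\]
Weights are estimated in two ways. First, by \eqref{eq.additive} and the bound on the fibres of $*$,
\begin{equation}\label{eq.glue}
W_f(A*B)\gtrsim W_f(A)\,W_f(B)\quad\text{for all }A\subset\G_k,\ B\subset\G_l .
\end{equation}
Second, let $j\le5$ and suppose that the geodesic word of each element of a set $E$ can be cut into $j$ consecutive pieces, possibly empty, that represent elements of $A_1,\dots,A_j$. Then \eqref{eq.telescope} gives
\begin{equation}\label{eq.cut}
W_f(E)\lesssim W_f(A_1)\cdots W_f(A_j).
\end{equation}

\begin{lemma}\label{lem.pressure}
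For every potential $f$ there is a real number $P(f)$ such that
\[
W_f(\G_m)\asymp e^{mP(f)}\quad\text{for all }m\ge0.
\]
The constants are uniform on bounded subsets of finite-dimensional spaces of potentials.
\end{lemma}

\begin{proof}
Let $a_m=\log W_f(\G_m)$. By \eqref{eq.glue} and \eqref{eq.cut}, $|a_{k+l}-a_k-a_l|\le C$, where $C$ has the stated uniformity. Fekete's lemma, applied to $a_m+C$ and to $C-a_m$, shows that $a_m/m$ has a finite limit $P(f)$ and that $|a_m-mP(f)|\le C$.
\end{proof}

The \emph{pressure} $P$ is convex by H\"older's inequality. It satisfies $P(f+s|\cdot|)=P(f)-s$, and $P(f)\le P(g)$ whenever $f-g$ is bounded below. The series $\sum_x e^{-f(x)}$ converges if and only if $P(f)<0$.

\subsection{Differentiability and convexity}

\begin{proposition}\label{prop.diff}
For all potentials $f$ and $g$, the function $\varphi(t)=P(f-tg)$ is differentiable at $0$.
\end{proposition}

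\begin{proof}
After adding a multiple of $|\cdot|$ to $f$ we may assume that $P(f)=0$. Let $\alpha\le\beta$ be the left and right derivatives at $0$ of the convex function $\varphi$. We first show that both slopes are seen on sets of definite weight. The measures
\[
\nu_m=\sum_{x\in\G_m}e^{-f(x)}\,\mathrm{Dirac}_{g(x)/m}\qquad(m\ge1)
\]
on $\R$ have bounded mass and are supported in a common compact interval. By Lemma \ref{lem.pressure} there is a constant $C$ such that
\[
C^{-1}e^{m\varphi(s/m)}\le\int e^{su}\,d\nu_m(u)\le Ce^{m\varphi(s/m)}\quad\text{whenever }|s|\le m .
\]
Every weak limit point $\nu$ of $(\nu_m)$ therefore satisfies $C^{-1}\le\int e^{s(u-\beta)}\,d\nu(u)\le C$ for all $s>0$. Let $s\to\infty$. The upper bound forces $\nu((\beta,\infty))=0$, and the lower bound then gives $\nu(\{\beta\})\ge1/C$. Using $s<0$ we find in the same way that $\nu(\{\alpha\})\ge1/C$. Since this holds for every limit point, for each $\ep>0$ the sets
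\[
A_m=\{x\in\G_m:|g(x)/m-\alpha|<\ep\},\qquad B_m=\{x\in\G_m:|g(x)/m-\beta|<\ep\}
\]
have $W_f$-weight at least $1/(2C)$ for all large $m$.

Suppose that $\alpha<\beta$. Fix $N\ge2$, take $\ep=(\beta-\alpha)/(3N)$, and consider
\[
E_j=A_{(N-j)m}*B_{jm}\subset\G_{Nm}\qquad(0<j<N).
\]
By \eqref{eq.additive}, the values of $g/(Nm)$ on $E_j$ are within $\ep+O(1/m)$ of $\alpha+j(\beta-\alpha)/N$. For large $m$ these sets are thus pairwise disjoint. By \eqref{eq.glue} each of them has weight $\gtrsim1$, with a constant independent of $N$. Hence $N-1\lesssim W_f(\G_{Nm})\lesssim1$, which is false for large $N$.
\end{proof}

\begin{proposition}\label{prop.strict}
Let $f,g$ be potentials and $h=(f+g)/2$. If $P(f)=P(g)=P(h)=0$, then $f-g$ is bounded.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.pressure}, all spheres have weight $\asymp1$ for each of $f$, $g$ and $h$. Fix $y\in\G$ of length $l\ge1$ and let $Y=\{ayb:|a|,|b|\le5r+2\delta\}$. By \eqref{eq.lipschitz} we have $W_f(Y)\lesssim e^{-f(y)}$. For $N\ge1$ define
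\[
E_i=\{z\in\G_{Nl}:z[il]^{-1}z[(i+1)l]\in Y\}\quad(0\le i<N),\qquad X=\sum_{i}\mathbf 1_{E_i}.
\]
So $X(z)$ counts the blocks of $z$ that nearly spell $y$. No implied constant below depends on $y$ or $N$.

The set $E_i$ contains $(\G_{il}*\{y\})*\G_{(N-i-1)l}$. Indeed, let $z=(u*y)*v$ belong to the latter set, and write $u*y=uayb$ as in \eqref{eq.star}. Lemma \ref{lem.prefix} gives
\[
d(u,z[il])\le4r+2\delta\quad\text{and}\quad d(uayb,z[(i+1)l])\le2r+2\delta,
\]
so $z\in E_i$. Two applications of \eqref{eq.glue} now give $W_h(E_i)\gtrsim e^{-h(y)}$.

In the other direction, $W_f(E_i)\le W_f(\G_{Nl})\lesssim1$. For $i\ne j$, cutting at the ends of the two blocks and using \eqref{eq.cut} gives $W_f(E_i\cap E_j)\lesssim W_f(Y)^2\lesssim e^{-2f(y)}$. By the Cauchy--Schwarz inequality on $\G_{Nl}$,
\[
N^2e^{-f(y)-g(y)}\lesssim\Big(\sum Xe^{-h}\Big)^2\le\Big(\sum X^2e^{-f}\Big)\Big(\sum e^{-g}\Big)\lesssim N^2e^{-2f(y)}+N .
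\]
Dividing by $N^2$ and letting $N\to\infty$, we obtain $e^{f(y)-g(y)}\lesssim1$. The same holds with $f$ and $g$ exchanged.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textbf{Regularity.} The function $Q(\bv,s)=P(\ip{\bv}{\D}+s\psi)$ is convex on $\R^{n+1}$, and its partial derivatives exist everywhere by Proposition \ref{prop.diff}. A finite convex function with this property is $C^1$ \cite[Theorem 25.2 and Corollary 25.5.1]{Rockafellar}. By \eqref{eq.proper}, $Q(\bv,s+t)\le Q(\bv,s)-ct$ for $t\ge0$, so $\partial_sQ\le-c<0$. Thus $Q(\bv,\cdot)$ has a unique zero, which is the abscissa of convergence $\theta(\bv)$ of \eqref{eq.series}. The implicit function theorem shows that $\theta$ is $C^1$. It is convex because its epigraph is $\{Q\le0\}$.

\textbf{Strict convexity.} Assume from now on that $\psi_1,\dots,\psi_n,\psi$ are independent. If $\theta$ is affine on a segment $[\bv,\bw]$, then Proposition \ref{prop.strict} applies to $f=\ip{\bv}{\D}+\theta(\bv)\psi$ and $g=\ip{\bw}{\D}+\theta(\bw)\psi$. So $f-g$ is bounded, and independence gives $\bv=\bw$. Hence $\theta$ is strictly convex and $\nabla\theta$ is injective.

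\textbf{The image of the gradient.} Let $H(\bv)=\max_{\bq\in\J}\ip{-\bv}{\bq}$. We claim that
\begin{equation}\label{eq.support}
H(\bv)\le\theta(\bv)\le H(\bv)+\theta(\bz).
\end{equation}
If $s<H(\bv)$, then $\ip{\bv}{\bL(x)}+s\ell_\psi(x)<0$ for some $x$, and the powers of $x$ already make \eqref{eq.series} diverge. This is the first inequality. For the second, the potential $\ip{\bv}{\D}+H(\bv)\psi$ has non-negative stable translation length, so it is bounded below by Lemma \ref{lem.closing}. At $s=H(\bv)+t$ the series \eqref{eq.series} is then at most a constant times $\sum_xe^{-t\psi(x)}$, which converges for $t>\theta(\bz)$.

For $\bp\in\R^n$ put $\theta_\bp(\bv)=\theta(\bv)+\ip{\bv}{\bp}$. The following conditions are equivalent:
\begin{enumerate}
\item $\bp\in\Int(\J)$;
\item $H(\bv)+\ip{\bv}{\bp}>0$ for all $\bv\ne\bz$;
\item $\theta_\bp(\bv)\to\infty$ as $\|\bv\|\to\infty$;
\item $\theta_\bp$ attains a minimum, that is, $\bp=-\nabla\theta(\bv)$ for some $\bv$.
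\end{enumerate}
Indeed, (1)$\Leftrightarrow$(2) is the supporting hyperplane theorem, and (2)$\Leftrightarrow$(3) follows from \eqref{eq.support} since $H$ is continuous and positively homogeneous. Clearly (3) implies (4). Conversely, on the unit sphere around a minimum point, the strictly convex function $\theta_\bp$ exceeds its minimum by a definite amount. It therefore grows at least linearly outside this sphere.

Thus $-\nabla\theta:\R^n\to\Int(\J)$ is a continuous bijection. To see that its inverse is continuous, suppose that $\bp_k=-\nabla\theta(\bv_k)$ tends to $\bp\in\Int(\J)$. For some $\ep>0$, the set $\J$ contains the $\ep$-ball around every $\bp_k$. By \eqref{eq.support} and the minimality of $\bv_k$ we get $\ep\|\bv_k\|\le\theta_{\bp_k}(\bv_k)\le\theta(\bz)$. So $(\bv_k)$ is bounded, and its only possible limit point is the preimage of $\bp$.
\end{proof}

\section{Random walk spectrum}\label{sec.walk}

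Let $\mu$ be a symmetric probability measure with finite generating support, and let $(Z_k)$ be its random walk. In this section only, we quote three standard results.
\begin{enumerate}
\item[(a)] For each potential $f$, the quotient $f(Z_k)/k$ converges almost surely and in mean to a constant $L_\mu(f)$. This is Kingman's theorem \cite{Kingman} for the subadditive functions in the proof of Lemma \ref{lem.closing}.
\item[(b)] Since $\G$ is non-amenable, $\sup_x\mu^{*k}(x)$ decays exponentially \cite{Kesten}. Hence, for some $\ep>0$, so does the probability that $|Z_k|\le\ep k$.
\item[(c)] Let $G(x)=\sum_{k\ge0}\mu^{*k}(x)$. The Green metric $-\log(G(x^{-1}y)/G(o))$ is hyperbolic and quasi-isometric to $d$ \cite{BHM}. In particular $-\log G$ is a potential.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm.walk}]
By (a), (b) and \eqref{eq.proper}, $\WJ$ consists of the vectors $L_\mu(\D)/L_\mu(\psi)$. These lie in $\J$ by \eqref{eq.near}.

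\textbf{Density.} Fix $x$ of infinite order and $N\ge1$, and form the sets $F_m$ of \eqref{eq.schottky} from $N$ conjugates of $x$. For large $m$, let $\mu_m$ be the uniform measure on the union of $F_m$ and the generating set. The size $M$ of this union does not depend on $m$. Given $z\in\G$, the quantity $|z|+|a|-|za|=2(z^{-1}|a)$ is $O_{x,N}(1)$ for all steps $a$ with at most one exception, for which it is at most $2|a|\le2m|x|+O_{x,N}(1)$. Let $f$ be one of $\psi_1,\dots,\psi_n,\psi$. Applying \eqref{eq.potential} at each step of the walk and taking expectations gives
\[
|L_{\mu_m}(f)-\E f(Z_1)|\le2\lambda m|x|/M+O_{x,N}(1).
\]
By the symmetry of $f$ and \eqref{eq.lipschitz}, $\E f(Z_1)=2Nm\,\ell_f(x)/M+o(m)$. Therefore
\[
\limsup_{m\to\infty}\Big|\frac{M}{2Nm}L_{\mu_m}(f)-\ell_f(x)\Big|\le\frac{\lambda|x|}{N}.
\]
Taking ratios and letting $N\to\infty$ shows that $\bL_\psi(x)\in\overline{\WJ}$. These vectors are dense in $\J$.

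\textbf{Interior.} Suppose that $\bp=L_\mu(\D)/L_\mu(\psi)$ is a boundary point of $\J$. Choose $\bv\ne\bz$ with $\ip{\bv}{\bq-\bp}\ge0$ for all $\bq\in\J$. The potential $g=\ip{\bv}{\D}-\ip{\bv}{\bp}\psi$ has $L_\mu(g)=0$ and $\ell_g\ge0$; in particular it is bounded below. With $f=-\log G$ and $t\ge0$ we have
\[
\sum_{x\in\G}e^{-f(x)-tg(x)-s|x|}=\E\sum_{k\ge0}e^{-tg(Z_k)-s|Z_k|}.
\]
For $s>0$ this is finite by (b). For $s<0$ it is infinite, since almost surely $g(Z_k)=o(k)$ and $|Z_k|\ge\ep k$ for large $k$. Hence $P(f+tg)=0$ for all $t\ge0$. By Proposition \ref{prop.strict}, $g$ is bounded, so $\psi_1,\dots,\psi_n,\psi$ are not independent.
\end{proof}

\end{document}
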